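\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\begin{document}

\title{Isospin determination of the \mbox{\boldmath $D^0\to K^0_S\pi^+\pi^-$} decay amplitude for arbitrary final state interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The strong phase difference $\delta_D$ in $D^0\to K^0_S\pi^+\pi^-$ is obtained point by point on the Dalitz plot from flavor-tagged $D\to K\pi\pi$ distributions.
Isospin symmetry and $CP$ conservation replace factorization, line shapes and fitted hadronic parameters.
Five Dalitz plots give $\cos\delta_D$ in closed form, up to the $\Delta I=1$ part of the doubly Cabibbo suppressed Hamiltonian.
An explicit bound propagates this remainder and isospin breaking.
With all eleven charge modes, the time dependence of $D^0\to K^+\pi^-\pi^0$ and known mixing parameters, no remainder is left: all favored and suppressed amplitudes are generically determined up to one unobservable phase at each point.
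The results are analytic and no data are fitted.
\end{abstract}

\section{Introduction}
\label{intro}

How much of the $D^0\to K^0_S\pi^+\pi^-$ amplitude has to be taken from a model?
The question matters for three reasons.
First, the extraction of the CKM angle $\gamma$ from $B^\pm\to DK^\pm$~\cite{GGSZ}, like that of the charm mixing parameters, needs the phase difference $\delta_D$ between Dalitz points related by $\pi^+\leftrightarrow\pi^-$.
Second, direct measurements of this phase rely on quantum-correlated $D\bar D$ pairs, which are far scarcer than flavor-tagged decays.
Third, the amplitude is the sum of a Cabibbo favored (CF) and a doubly Cabibbo suppressed (DCS) part~\cite{BigiYamamoto}, and correlated pairs do not separate the two.

Loiseau, Dedonder, Furman, Kami\'nski and Le\'sniak~\cite{Loiseau} built both parts from 27 quasi two-body factorization amplitudes, with unitary two-body form factors and 28 free parameters.
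We show that the observable content of such an amplitude follows, without these hypotheses and parameters, from the other charge modes of the same decay.

\paragraph{Isospin in place of factorization}
Final state strong interactions conserve isospin, whatever the number of rescatterings, partial waves or coupled channels.
In a decay to three spinless mesons, $CP$ maps $K^0_S\pi^+\pi^-$ to the same state with the pion momenta exchanged.
This exchange is controlled by the isospin of the pion pair, so $\delta_D$ is accessible to an isospin analysis at a single pair of Dalitz points.
We neglect $CP$ violation throughout, and take isospin to be exact except in the error bound.

Triangle constructions are standard for two-body decays~\cite{GronauLondon} and have been proposed on the $B\to K\pi\pi$ Dalitz plot~\cite{LNQS}.
Isospin and $K^0_S$--$K^0_L$ asymmetries were combined for $D\to K\pi$, with an extra assumption on phases, in Ref.~\cite{GolowichPakvasa}.
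The linear relations among the CF $D\to\bar K\pi\pi$ amplitudes are also known (see Ref.~\cite{Kou} and references therein).
In Sect.~\ref{amplitudes} we extend them to the physical $K^0_S$ and $K^0_L$ modes.
Section~\ref{data} describes the observables.
Section~\ref{results} solves the relations and gives three results that, to our knowledge, are new: a closed formula for $\delta_D$, a bound on its error, and a uniqueness theorem that includes all DCS amplitudes.

\section{Decay amplitudes}
\label{amplitudes}

\paragraph{Charge modes}
Let the first and second pion of each final state have momenta $p_1$ and $p_2$, and let $s_{1,2}=(p_K+p_{1,2})^2$.
With $|K^0_{S,L}\rangle=(|\bar K^0\rangle\pm|K^0\rangle)/\sqrt2$, define at a given point $(s_1,s_2)$
\begin{equation}
\label{modes}
\begin{aligned}
a&=\sqrt2\,A(D^0\to K^0_S\pi^+\pi^-), & c&=A(D^0\to K^-\pi^+\pi^0),\\
n&=\sqrt2\,A(D^0\to K^0_S\pi^0\pi^0), & d&=A(D^+\to K^-\pi^+\pi^+),\\
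b&=-\sqrt2\,A(D^+\to K^0_S\pi^+\pi^0), \qquad & w&=A(D^0\to K^+\pi^-\pi^0),\\
v&=A(D^+\to K^+\pi^+\pi^-), & z&=A(D^+\to K^+\pi^0\pi^0).
\end{aligned}
\end{equation}
Replacing $K^0_S$ by $K^0_L$ defines $a_L,n_L,b_L$.
A tilde denotes the exchange $p_1\leftrightarrow p_2$, under which $n,n_L,d,z$ are symmetric.
The eleven modes thus give 18 complex numbers at the point and its mirror image, and
\begin{equation}
\delta_D=\arg(a\,\tilde a^*).
\end{equation}
A phase common to these 18 numbers cancels in flavor-tagged, time-dependent, quantum-correlated and $B\to DK$ rates, and is unobservable.
We assume $d\neq0$ and use this freedom to set $d>0$.

\paragraph{Isospin decomposition}
Represent the pions by traceless matrices $\Pi_1,\Pi_2$ in $(u,d)$ space, with $(\pi^+)^u_d=1$, $(\pi^-)^d_u=1$ and $\pi^0=\mathrm{diag}(1,-1)/\sqrt2$.
Their flavor is supplied by two quark indices $i,k$ and two antiquark indices $j,q$, where $q$ is the spectator.
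In a CF decay the weak operator fixes $(i,j)=(u,d)$, and $k=u,d$ for $K^-,\bar K^0$.
In a DCS decay it fixes $(i,k)=(u,d)$, and $j=u,d$ for $K^+,K^0$.

In both cases the amplitude is a component of an isospin-invariant tensor.
Four doublets contain $I=0,1,2$ with multiplicities $2,3,1$, and two pions contain each once, so there are six invariants.
Reducing the pairs $(i,j)$ and $(k,q)$ to singlets and triplets shows that those in
\begin{equation}
\label{tensor}
\begin{split}
F^{ik}_{jq}={}&f_1(\Pi_1)^i_j(\Pi_2)^k_q+f_2(\Pi_2)^i_j(\Pi_1)^k_q
+f_3[\Pi_1,\Pi_2]^i_j\,\delta^k_q+f_4\,\delta^i_j\,[\Pi_1,\Pi_2]^k_q\\
&+\mathrm{tr}(\Pi_1\Pi_2)\,\big(f_5\,\delta^i_q\delta^k_j+f_6\,\delta^i_j\delta^k_q\big)
\end{split}
\end{equation}
are independent, and hence a basis.
We write $f_m$ for the CF coefficients and $g_m$ for the DCS ones.
They include the CKM factors, and nothing is assumed about their dependence on $(s_1,s_2)$.
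Put $h_m=f_m\pm g_m$.
Here and in Eqs.~(\ref{r2})--(\ref{r4}) the upper sign refers to $a,n,b$ and the lower one to $a_L,n_L,b_L$.
Using $[\pi^\pm,\pi^0]=\mp\sqrt2\,\pi^\pm$ and $[\pi^+,\pi^-]=\sqrt2\,\pi^0$, one finds
\begin{equation}
\label{table}
\begin{aligned}
a&=h_1+h_5, & \tilde a&=h_2+h_5, & n&=h_5,\\
b&=h_1/\sqrt2+\sqrt2h_3,\quad & \tilde b&=h_2/\sqrt2-\sqrt2h_3,\quad &&\\
c&=f_1/\sqrt2-\sqrt2f_3, & \tilde c&=f_2/\sqrt2+\sqrt2f_3, & d&=f_1+f_2,\\
w&=g_2/\sqrt2+\sqrt2g_4, & \tilde w&=g_1/\sqrt2-\sqrt2g_4, &&\\
v&=g_6+g_3-g_4, & \tilde v&=g_6-g_3+g_4, & z&=g_6-(g_1+g_2)/2 .
\end{aligned}
\end{equation}

\paragraph{Exact relations}
Define
\begin{equation}
\label{eps}
\epsilon=\frac{g_1}{\sqrt2}-\sqrt2g_3=\tilde w-\frac{v-\tilde v}{\sqrt2},\qquad
\tilde\epsilon=\frac{g_2}{\sqrt2}+\sqrt2g_3=w+\frac{v-\tilde v}{\sqrt2}.
\end{equation}
Substitution of Eq.~(\ref{table}) gives
\begin{align}
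c+\tilde c&=d/\sqrt2,\label{r1}\\
b+\tilde b&=d/\sqrt2\pm(\epsilon+\tilde\epsilon),\label{r2}\\
\sqrt2\,(a-\tilde a)&=(b-\tilde b)+(c-\tilde c)\pm(\epsilon-\tilde\epsilon),\label{r3}\\
a+\tilde a-2n&=\sqrt2\,(b+\tilde b),\label{r4}\\
v+\tilde v-2z&=\sqrt2\,(w+\tilde w).\label{r5}
\end{align}
Counting $K^0_S$ and $K^0_L$, these are eight independent relations.
There are no others, since the ten coefficients in Eq.~(\ref{table}) can all be read back from the 18 amplitudes.
For $g_m=0$ they are equivalent to Eqs.~(2.26)--(2.28) of Ref.~\cite{Kou}.

\paragraph{The suppressed remainder}
Each $K^0_S$ amplitude contains a DCS part, but Eqs.~(\ref{r1})--(\ref{r4}) differ from the CF relations only through $\epsilon$ and $\tilde\epsilon$.
By Eq.~(\ref{eps}), these are bounded by rates with a charged kaon.

They also involve only one part of the weak Hamiltonian.
The DCS operator is the $(i,k)=(u,d)$ component of $C_1(\bar q_kc)(\bar q_is)+C_2(\bar q_ic)(\bar q_ks)$, with $V-A$ currents and Wilson coefficients $C_{1,2}$.
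By Eq.~(\ref{tensor}), $\epsilon$ is the $D^0\to K^0\pi^+\pi^0$ matrix element of its isospin partner with $i=k=u$, namely $(C_1+C_2)(\bar uc)(\bar us)$.
The $\Delta I=0$ operator, which carries the larger coefficient $C_1-C_2$, therefore drops out of $\epsilon$ exactly.
If factorization is applied as in Ref.~\cite{Loiseau}, with effective coefficients $a_{1,2}$, then
\begin{equation}
\begin{split}
\epsilon\propto V_{cd}^*V_{us}\,(a_1+a_2)\big[&\langle K^0\pi^+|(\bar us)|0\rangle\langle\pi^0|(\bar uc)|D^0\rangle\\
&+\langle K^0\pi^+\pi^0|(\bar us)|0\rangle\langle0|(\bar uc)|D^0\rangle\big],
\end{split}
\end{equation}
with no kaon emission term.
This estimate is not used below.

\section{Flavor-tagged $D\to K\pi\pi$ data}
\label{data}

\paragraph{Amplitude models and threshold data}
The completed version of the factorization model has 33 parameters~\cite{Dedonder}.
The joint BABAR and Belle analysis uses isobars with $K$-matrix and LASS $S$ waves~\cite{BaBarBelle}.
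Three-body rescattering has been included through Khuri-Treiman equations~\cite{NiecknigKubis,Kou}.
The closest work to ours is that of Kou, Moskalets and Moussallam~\cite{Kou}, who combine isospin with a truncation in angular momentum, input phase shifts and 13 complex polynomial parameters.
Flavor SU(3) has been used for the relative phases of resonances~\cite{BhattacharyaRosner}.
In all these approaches $\delta_D$ depends on assumed line shapes.

The model-independent determinations, binned~\cite{BESIII} or unbinned~\cite{BESIIILHCb,Grossman}, take their phase information from $\psi(3770)$ decays.
Reference~\cite{Grossman} quotes about $10^4$ $CP$-tagged events at BESIII, against $1.2\times10^6$ flavor-tagged events at Belle.
Phases can also be inferred from charm mixing~\cite{ThomasWilkinson,HarnewRademacker}, which in $K^0_S\pi^+\pi^-$ is typically an effect below one percent.
The separation of CF and DCS amplitudes has been made within an amplitude model~\cite{BESIIIUspin}, and proposed through neutral kaon time evolution~\cite{PakhlovPopov}.

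\paragraph{Observables}
For each amplitude $f$ write $R_f=|f|^2$ and $\tilde R_f=|\tilde f|^2$.
These 18 rates are the Dalitz densities at zero decay time, normalized with the partial widths and corrected for identical pions.
They cannot fix everything, since ten complex coefficients less one phase leave 19 real unknowns.

For the last result only, we therefore add the mixing observable used in Ref.~\cite{HarnewRademacker}.
Our conventions are $CP|K^-\rangle=|K^+\rangle$, $CP|\pi^{\pm,0}\rangle=-|\pi^{\mp,0}\rangle$ and $|\bar D^0\rangle=CP|D^0\rangle$, so that $A(\bar D^0\to K^+\pi^-\pi^0)=c$.
An initial $D^0$ then decays to $K^+\pi^-\pi^0$ at proper time $\tau$ with density
\begin{equation}
\label{mix}
e^{-\Gamma\tau}\left[R_w-\Gamma\tau M+O(\tau^2)\right],\qquad M=\mathrm{Re}\left[(y+ix)\,c\,w^*\right],
\end{equation}
where $x,y$ are the mixing parameters.
The mirror point gives $\tilde M$.

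\paragraph{A constraint on three rates}
We treat complex numbers as plane vectors, with $\alpha\cdot\beta=\mathrm{Re}(\alpha^*\beta)$ and $\alpha\times\beta=\mathrm{Im}(\alpha^*\beta)$.
For any triple $(a,\tilde a,n)$ put
\begin{equation}
\label{tur}
t=a+\tilde a,\qquad u=a-\tilde a,\qquad \rho=a+\tilde a-2n .
\end{equation}
Then
\begin{equation}
\label{gram}
\begin{gathered}
|t|^2=2(R_a+\tilde R_a)-|u|^2,\qquad t\cdot u=R_a-\tilde R_a,\\
t\cdot\rho=R_a+\tilde R_a-2R_n+\tfrac12(|\rho|^2-|u|^2).
\end{gathered}
\end{equation}
If $\rho\times u\neq0$, the last two equations give $t$ from $\rho$, $u$ and the rates.
Any three plane vectors satisfy $|t|^2(\rho\times u)^2=|(t\cdot u)\rho-(t\cdot\rho)u|^2$.
A trial pair $(\rho',u')$ can therefore reproduce the three rates only if $G(\rho',u')=0$, where
\begin{equation}
\label{G}
\begin{split}
G(\rho',u')={}&\big[2(R_a+\tilde R_a)-|u'|^2\big](\rho'\times u')^2\\
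&-\Big|(R_a-\tilde R_a)\rho'-\big[R_a+\tilde R_a-2R_n+\tfrac12(|\rho'|^2-|u'|^2)\big]u'\Big|^2 .
\end{split}
\end{equation}
Call two pairs \emph{congruent} if one rotation or reflection fixing the origin maps the first pair to the second.

\medskip\noindent\textbf{Lemma.}
\emph{Fix the true pair $(\rho,u)$, with $\rho\times u\neq0$, and a trial pair $(\rho',u')$, with $\rho'\neq0$, which is not congruent to it.
Then $G(\rho',u')$, regarded through the rates as a function of the true $t$, is a nonzero polynomial of degree two.
The trial pair is thus excluded unless $t$ lies on a conic.}

\medskip
To prove this, insert Eq.~(\ref{gram}) in Eq.~(\ref{G}).
With $K=\frac12(|u|^2-|\rho|^2+|\rho'|^2-|u'|^2)$,
\begin{equation}
G=(|t|^2+|u|^2-|u'|^2)(\rho'\times u')^2-\big|(t\cdot u)\rho'-(t\cdot\rho+K)u'\big|^2 .
\end{equation}
Suppose that the quadratic part $Q(t)=|t|^2(\rho'\times u')^2-|(t\cdot u)\rho'-(t\cdot\rho)u'|^2$ vanishes identically.
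If $\rho'\times u'=0$, then $(t\cdot u)\rho'=(t\cdot\rho)u'$ for all $t$.
Since $t\cdot u$ and $t\cdot\rho$ are independent, this gives $\rho'=0$, a contradiction.
If $\rho'\times u'\neq0$, define a linear map $O$ by $Ot\cdot\rho'=t\cdot\rho$ and $Ot\cdot u'=t\cdot u$.
The identity for plane vectors gives $Q(t)=(|t|^2-|Ot|^2)(\rho'\times u')^2$.
Hence $O$ is orthogonal and $(\rho',u')=(O\rho,Ou)$, again a contradiction. \qed

\medskip
Conics play a similar role in the rigidity of bipartite frameworks~\cite{BolkerRoth}.

\section{Results and concluding remarks}
\label{results}

\paragraph{Closed form for the strong phase}
First take $\epsilon=\tilde\epsilon=0$.
This is exact for the $\bar K^0$ amplitudes.
For the $K^0_S$ amplitudes it neglects only the $\Delta I=1$ DCS operator.
For $f=b,c$ and $\eta=\pm1$ define
\begin{equation}
\label{ueta}
\begin{gathered}
\Delta_f=4R_f\tilde R_f-\left(\tfrac12R_d-R_f-\tilde R_f\right)^2,\\
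u_\eta=\frac{R_b-\tilde R_b+R_c-\tilde R_c+i\left(\sqrt{\Delta_b}+\eta\sqrt{\Delta_c}\right)}{\sqrt{R_d}} .
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Result 1.}
\emph{If $\epsilon=\tilde\epsilon=0$, then}
\begin{equation}
\label{main}
\begin{split}
2\sqrt{R_a\tilde R_a}\,\cos\delta_D={}&R_a+\tilde R_a\\
&-\frac{(R_b-\tilde R_b+R_c-\tilde R_c)^2+\left(\sqrt{\Delta_b}+\eta\sqrt{\Delta_c}\right)^2}{R_d}
\end{split}
\end{equation}
\emph{for a sign $\eta$ that satisfies $G(\sqrt{R_d},u_\eta)=0$.
If $\Delta_b\Delta_c=0$, this sign is immaterial.
Otherwise the condition fixes it, unless $a-\tilde a$ is real or $a+\tilde a$ lies on the conic of the Lemma.
Outside these exceptions, the five Dalitz plots determine $a$ and $\tilde a$ up to simultaneous complex conjugation.}

\medskip
Indeed, $f+\tilde f=d/\sqrt2$ for both $f=b$ and $f=c$, so the two triangles share a base.
One has
\begin{equation}
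\label{tri}
\begin{gathered}
(f-\tilde f)(f+\tilde f)^*=R_f-\tilde R_f+2i\,\mathrm{Im}(f\tilde f^*),\\
4\,[\mathrm{Im}(f\tilde f^*)]^2=4R_f\tilde R_f-\big(|f+\tilde f|^2-R_f-\tilde R_f\big)^2 .
\end{gathered}
\end{equation}
Thus $f-\tilde f=\sqrt2\,(R_f-\tilde R_f\pm i\sqrt{\Delta_f})/d$, and Eq.~(\ref{r3}) gives $u=u_\eta$ or $u_\eta^*$.
Equation~(\ref{main}) is the expansion of $|u|^2=|a-\tilde a|^2$.
Equation~(\ref{r4}) gives $\rho=d$, so $G(d,u_\eta)=G(d,u_\eta^*)=0$.
If $\Delta_b\Delta_c\neq0$, then $|u_+|\neq|u_-|$, and the Lemma applies to the wrong sign.
Finally Eq.~(\ref{gram}) gives $t$, and $a=(t+u)/2$, $\tilde a=(t-u)/2$. \qed

\medskip
The $K^0_S\pi^0\pi^0$ rate enters Eq.~(\ref{main}) only through the choice of $\eta$.
The identity $G(\sqrt{R_d},u_+)\,G(\sqrt{R_d},u_-)=0$ is then a test of the assumptions at every point.

As an algebraic check, take $d=2\sqrt2$, $b=2+i$, $\tilde b=-i$, $c=\tilde c^*=1+2i$ and $n=\sqrt2$.
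The relations give $a=(5+3i)/\sqrt2$ and $\tilde a=(3-3i)/\sqrt2$.
From the rates alone one finds $\Delta_b=16$, $\Delta_c=64$, $G(d,u_+)=0$ and $G(d,u_-)=-512$.
Equation~(\ref{main}) with $\eta=+1$ returns the correct value $\cos\delta_D=1/\sqrt{17}$.

The sign of $\sin\delta_D$ cannot be chosen independently at each point.
Suppose the amplitudes are continuous, and real analytic in the cells between finitely many threshold lines.
On each cell, the analytic function $J=\mathrm{Im}(a\tilde a^*)$ is fixed by $J^2$ up to one sign.
Continuity links adjacent cells unless $J$ vanishes along their whole common border.
Apart from that case, a single overall sign remains, as it does for threshold data.

If $K^0_L$ rates are available, the averages such as $(R_a+R_{a_L})/2$ equal the CF rates up to terms quadratic in the $g_m$.
Where $\Delta_b\Delta_c\neq0$, the right-hand side of Eq.~(\ref{main}) is smooth in the rates.
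The averages then give the CF interference term with no first-order DCS error.

\paragraph{Error bound}
Without assuming any symmetry, define the residuals
\begin{equation}
\begin{gathered}
e_b=b+\tilde b-d/\sqrt2,\qquad e_c=c+\tilde c-d/\sqrt2,\\
e_a=\sqrt2(a-\tilde a)-(b-\tilde b)-(c-\tilde c).
\end{gathered}
\end{equation}
They collect the DCS remainder and all isospin breaking, for any chosen identification of points among the slightly different Dalitz plots.
Let $\hat e_a,\hat e_b,\hat e_c$ be estimates of them, possibly zero.
For $f=b,c$ assume $|e_f-\hat e_f|\le E_f$, and put $\Sigma_f=d/\sqrt2+\hat e_f$ and
\begin{equation}
\begin{gathered}
U_f^\pm(\Sigma)=\frac{R_f-\tilde R_f\pm i\sqrt{4R_f\tilde R_f-(|\Sigma|^2-R_f-\tilde R_f)^2}}{\Sigma^*},\\
\mu_f=\max_{|\Sigma-\Sigma_f|\le E_f}\frac{\big||\Sigma|^2-R_f-\tilde R_f\big|}{2\sqrt{R_f\tilde R_f}},\qquad
\kappa_f=\sqrt{\frac{1+\mu_f}{1-\mu_f}} .
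\end{gathered}
\end{equation}
The condition $\mu_f<1$ says that the triangle does not become flat within the allowed error.

\medskip\noindent\textbf{Result 2.}
\emph{If $\mu_b,\mu_c<1$, then for one of the four choices of signs}
\begin{equation}
\label{bound}
\begin{split}
\big|\sqrt2(a-\tilde a)-U_b^\pm(\Sigma_b)&-U_c^\pm(\Sigma_c)-\hat e_a\big|\\
&\le\kappa_b|e_b-\hat e_b|+\kappa_c|e_c-\hat e_c|+|e_a-\hat e_a| .
\end{split}
\end{equation}
\emph{If $e_f=\hat e_f$, the corresponding term is absent and no condition on $\mu_f$ is needed.}

\medskip
For the proof, note that Eq.~(\ref{tri}) gives $f-\tilde f=U_f^\pm(f+\tilde f)$ for one sign.
Keep this sign and move $\Sigma$ along the segment from $f+\tilde f$ to $\Sigma_f$, whose length is $|e_f-\hat e_f|$.
Since $\mu_f<1$, the radicand stays positive and $\Sigma$ does not vanish.
The vectors $\alpha=(\Sigma+U_f^\pm)/2$ and $\beta=(\Sigma-U_f^\pm)/2$ thus vary smoothly, with constant squared lengths $R_f$ and $\tilde R_f$.
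Their velocities are perpendicular to them, so $|\dot\alpha\cdot\dot\beta|\le\mu_f|\dot\alpha||\dot\beta|$.
Consequently
\begin{equation}
|\dot\alpha-\dot\beta|^2\le(1+\mu_f)(|\dot\alpha|^2+|\dot\beta|^2),\qquad
|\dot\alpha+\dot\beta|^2\ge(1-\mu_f)(|\dot\alpha|^2+|\dot\beta|^2),
\end{equation}
and $|\dot U_f^\pm|\le\kappa_f|\dot\Sigma|$.
Integrating for $f=b,c$ and using the definition of $e_a$ gives Eq.~(\ref{bound}). \qed

\medskip
In the isospin limit, $e_c=0$, $e_b=w+\tilde w$ and $e_a=-(w-\tilde w)-\sqrt2(v-\tilde v)$.
Take all estimates to be zero and $E_b=\sqrt{R_w}+\sqrt{\tilde R_w}$.
The Cauchy-Schwarz inequality and $|w+\tilde w|^2+|w-\tilde w|^2=2(R_w+\tilde R_w)$ then give, for one sign $\eta$,
\begin{equation}
\label{databound}
\big|\,|a-\tilde a|-|u_\eta|\,\big|\le\sqrt{(1+\kappa_b^2)(R_w+\tilde R_w)}+\sqrt{R_v}+\sqrt{\tilde R_v}.
\end{equation}
This encloses $\cos\delta_D$ for the physical $K^0_S$ mode using measurable rates only, none of them with a $K^0_L$.

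To see the scale, take the branching fractions $2.8\times10^{-2}$, $3.1\times10^{-4}$ and $4.9\times10^{-4}$ for the modes $a$, $w$ and $v$, and the lifetime ratio $\tau_{D^0}/\tau_{D^+}\simeq0.40$~\cite{PDG}.
The root mean square values of $|w|$ and $|v|$ are then about $7\%$ and $6\%$ of that of $|a|$.
For $\kappa_b\simeq1$, the worst case allowed by Eq.~(\ref{databound}) is an error on $(a-\tilde a)/2$ of about $13\%$ of the typical amplitude.
This is weaker than the threshold measurements.
However, Eq.~(\ref{bound}) shows that a model is needed only for the residuals.
Its relative error then multiplies these small terms instead of the full amplitude.

\paragraph{Determination of all amplitudes}
The DCS remainder can also be eliminated with no model at all.

\medskip\noindent\textbf{Result 3.}
\emph{Assume exact isospin, and let $x\neq0$ and $y$ be known.
For all values of the ten coefficients in Eq.~(\ref{table}) outside a set of Lebesgue measure zero, the 18 rates and $M,\tilde M$ determine all 18 amplitudes uniquely, up to their common phase.
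In particular, they determine $\delta_D$ and the separate amplitudes}
\begin{equation}
A(D^0\to\bar K^0\pi^+\pi^-)=\tfrac12(a+a_L),\qquad A(D^0\to K^0\pi^+\pi^-)=\tfrac12(a-a_L).
\end{equation}

\medskip
No expansion in the Cabibbo angle is made.
For the proof, apply Eq.~(\ref{tur}) to the three triples $(a,\tilde a,n)$, $(a_L,\tilde a_L,n_L)$ and $(v,\tilde v,z)$, labeled $k=S,L,+$.
Put $\zeta=v-\tilde v$, $X_S=b-\tilde b$ and $X_L=b_L-\tilde b_L$.
By Eqs.~(\ref{r1})--(\ref{r5}), the ten numbers
\begin{equation}
\label{coords}
c,\ \tilde c,\ w,\ \tilde w,\ \zeta,\ X_S,\ X_L,\ t_S,\ t_L,\ t_+
\end{equation}
are free linear coordinates for the amplitudes, and
\begin{equation}
\label{pairs}
\begin{aligned}
\rho_{S,L}&=d\pm\sqrt2(w+\tilde w),\qquad &
u_{S,L}&=\frac{X_{S,L}+c-\tilde c\mp(w-\tilde w)}{\sqrt2}\mp\zeta,\\
\rho_+&=\sqrt2(w+\tilde w), & u_+&=\zeta .
\end{aligned}
\end{equation}
None of these pairs depends on the $t_k$.
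For almost all amplitudes, $c\,\tilde c\neq0$ and $\rho_k\times u_k\neq0$ for each $k$.
Let primes denote any second solution of the relations with the same 20 observables, normalized to $d'=d>0$.

\smallskip\noindent\emph{Step 1: reduction to one complex unknown.}
The triangle~(\ref{r1}) gives $(c',\tilde c')=(c,\tilde c)$ or $(c^*,\tilde c^*)$.
The number $(y+ix)cw^*$ has known modulus and real part, so it is known up to conjugation.
With $\omega=(y+ix)/(y-ix)$, the possibilities are
\begin{equation}
\label{options}
\begin{aligned}
c'=c:&\quad w'=w\quad\text{or}\quad w'=\omega\,(c/c^*)\,w^*,\\
c'=c^*:&\quad w'=(c^*/c)\,w\quad\text{or}\quad w'=\omega\,w^*,
\end{aligned}
\end{equation}
and likewise at the mirror point.
This makes at most eight choices.
Each fixes the three $\rho'_k$, which are nonzero for almost all $(w,\tilde w)$.
By Eqs.~(\ref{r4}) and~(\ref{tri}), each of $X'_S$ and $X'_L$ then has at most two values.

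We obtain at most 32 branches, none depending on the $t_k$.
On each branch, Eq.~(\ref{pairs}) gives every $u'_k$ as a constant plus or minus $\zeta'$.
The conditions $G_k(\rho'_k,u'_k)=0$ are thus three polynomial equations for the real and imaginary parts of $\zeta'$.
None is trivial, since each has leading term $-|\zeta'|^6/4$.

\smallskip\noindent\emph{Step 2: each pair $(\rho'_k,u'_k)$ is congruent to $(\rho_k,u_k)$.}
Fix the first seven coordinates in Eq.~(\ref{coords}) and a branch.
Let $k,l,m$ be the three labels in any order, and fix $t_m$.
Since $\rho'_l\neq0$, at most two values of $\zeta'$ make the pair $l$ congruent to the true one.
For each irreducible real factor of $G_m$ with infinitely many real zeros, choose one zero different from these values.

By the Lemma, $G_l$ vanishes at none of the chosen points when $t_l$ avoids finitely many conics.
It is then divisible by none of these factors.
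The other factors of $G_m$ have finitely many real zeros, so by B\'ezout's theorem $G_m=G_l=0$ has finitely many real solutions $\zeta'$.
These solutions do not depend on $t_k$.
Apply the Lemma to each of them.
When $t_k$ avoids finitely many further conics, $G_k$ can vanish only at those for which the pair $k$ is congruent to the true one.

The set of amplitudes admitting a second solution with a noncongruent pair $k$ is semialgebraic, hence measurable.
By what precedes and Fubini's theorem, it has measure zero.
This holds for each of the three labels $k$.

\smallskip\noindent\emph{Step 3: only the true choice in Eq.~(\ref{options}) survives.}
One has $|\rho_S|^2-|\rho_L|^2=4\sqrt2\,d\,\mathrm{Re}(w+\tilde w)$, so Step 2 gives $\mathrm{Re}(w'+\tilde w')=\mathrm{Re}(w+\tilde w)$.
The four options in Eq.~(\ref{options}) have $\mathrm{Re}\,w'=\mathrm{Re}(\theta w)$ with, in order,
\begin{equation}
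\theta=1,\qquad \omega^*c^*/c,\qquad c^*/c,\qquad \omega^* .
\end{equation}
Since $x\neq0$, we have $\omega\neq1$.
For almost all $c$, only the first option therefore has $\theta=1$.
The same holds for $\tilde\theta$.
The condition $\mathrm{Re}[(\theta-1)w+(\tilde\theta-1)\tilde w]=0$ confines $(w,\tilde w)$ to a hyperplane unless $\theta=\tilde\theta=1$.
Hence, almost always, $c,\tilde c,w,\tilde w$ and all the $\rho_k$ agree in the two solutions.

\smallskip\noindent\emph{Step 4: no reflection survives.}
Now $u'_k$ is either $u_k$ or its mirror image in the line along $\rho_k$.
The same is true of $X'_k$ for $k=S,L$, by Eq.~(\ref{tri}).
The differences $u'_k-u_k$ and $X'_k-X_k$ are therefore perpendicular to $\rho_k$.
By Eq.~(\ref{pairs}), $\zeta'-\zeta$ is perpendicular to both $\rho_+$ and $\rho_S$.
These are almost never parallel, so $\zeta'=\zeta$.

It follows that $\sqrt2(u'_k-u_k)=X'_k-X_k$ for $k=S,L$.
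Reflecting $u_k$ alone, $X_k$ alone, or both would require $u_k$, $X_k$ or $\sqrt2u_k-X_k$, respectively, to be parallel to $\rho_k$.
Each case has measure zero, as one sees by varying $X_k$ or $\zeta$.
Thus $X'_k=X_k$ and $u'_k=u_k$.
Equation~(\ref{gram}) finally gives $t'_k=t_k$ for all three labels, and the ten coordinates agree. \qed

\medskip
The exceptional set is semialgebraic and of measure zero, so it lies in an algebraic hypersurface.
On a cell where the amplitudes are real analytic, uniqueness therefore holds at almost every Dalitz point, unless the equation of that hypersurface is satisfied on the whole cell.
The sign of $\delta_D$ is fixed relative to that of $x$, because conjugating all amplitudes while reversing $x$ leaves the data unchanged.

\paragraph{Conclusion}
In the isospin limit, flavor-tagged data generically determine the strong phase difference of $D^0\to K^0_S\pi^+\pi^-$ and the decomposition of its amplitude into CF and DCS parts.
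This holds for arbitrary two- and three-body final state interactions, with none of the hadronic parameters of Refs.~\cite{Loiseau,Dedonder,Kou}.
The leading part of the answer is the explicit formula~(\ref{main}), and mixing is needed only for the suppressed remainder.

We have not analyzed data, and do not claim a numerical precision beyond that of Refs.~\cite{BESIII,BESIIILHCb}.
An application needs absolutely normalized densities for modes with neutral pions.
Isospin breaking is enhanced near the $K^*(892)$ by its mass splitting and near the $\omega(782)$ by $\rho$--$\omega$ mixing; Eq.~(\ref{bound}) propagates these effects but does not evaluate them.
Result 3 concerns exact data and does not say how many events are needed to separate nearby solutions.
The natural first step is to use the five large Dalitz samples of Result 1, test the identity that follows it, and compare Eq.~(\ref{main}) with the phases measured at threshold.

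\end{document}
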